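\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Nm}{\mathfrak{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title[Powerful values of norm forms]{An elementary count of powerful values\\ of norm forms}
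\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Streeter's theorem on weak Campana points of bounded height for norm forms. We parametrise the points by ideals and units, and show by counting lattice points that the ideals have a limiting distribution in a compact group. Poisson summation, analytic continuation and Tauberian theorems are not needed. After a change to one lemma, the proof applies to every extension of number fields and every multiplicity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Campana points are rational points which, at each prime, either miss a boundary divisor or meet it to at least a prescribed order. Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTV} formulated a Manin-type conjecture for them. For \emph{weak} Campana points, the contacts with the various boundary components are added up before the condition is imposed. When the boundary is a hypersurface $f=0$ in projective space over $\mathbb{Q}$, these are the primitive integer vectors at which $f$ is \emph{$m$-full}, that is, divisible by $p^m$ whenever it is divisible by the prime $p$.

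Streeter \cite{Str} counted these points when $f$ is a norm form of a Galois extension. Since then, Shute and Streeter \cite{SS} have treated Campana and Darmon points on toric varieties by harmonic analysis. Moerman has stated a conjecture covering weak Campana points (see \cite[\S9.5]{Moe1} for norm forms) and has counted them on split toric varieties over $\mathbb{Q}$ \cite{Moe2}. Shute \cite{Shu} and Pohl \cite{Poh} use conics to count squareful values of certain binary quadratic forms. As far as we know, the original argument is still the only proof of Streeter's theorem.

That argument applies Poisson summation to a height zeta function, following Batyrev and Tschinkel \cite{BT}. The result is a sum over infinitely many characters in general. To control it, one needs the analytic continuation of Hecke $L$-functions, bounds for them which are uniform in the character, and decay estimates for archimedean Fourier transforms. The proof also uses computations with fans, Ono's formula for Tamagawa numbers, class field theory and a Tauberian theorem.

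In this paper we prove the theorem without these tools. We view the count as an equidistribution problem on a compact group, so that Weyl's criterion \cite{Wey} lets us take the characters one at a time. For a single character it is enough to have a main term with no rate of convergence, and this comes from a Riemann sum. The deepest arithmetic inputs are the finiteness of the class number and Dirichlet's unit theorem.

We keep two ideas from \cite[\S\S5.3--5.4]{Str}: an Euler product is regularised by grouping monomials into Galois orbits (Lemma \ref{orbitlem}), and the constant is bounded below using contacts of order exactly $m$ (Lemma \ref{poslem}). Both are proved here, and no result of \cite{Str} is assumed. Counting points through ideals and units goes back to Schanuel \cite{Sch}, comparing $m$-full numbers with $m$th powers to Erd\H{o}s and Szekeres \cite{ES}, and the equidistribution of ideals to Hecke \cite{Hec}. For rational points on toric varieties, Takloo-Bighash, Tanimoto and Tschinkel \cite[\S\S3, 8]{TTT} have recently avoided Poisson summation in a similar way, by separating off sums over ideals and testing against characters. They note that Campana conditions require a separate analysis.

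\subsection{Results}

Let $E/K$ be an extension of number fields of degree $d\ge2$, with basis $\om=\{\omega_0,\dots,\omega_{d-1}\}$ and norm form $N_{\om}=N_{E/K}(\sum x_i\omega_i)$. Let $S(\om)$ consist of the archimedean places of $K$ and the places at which some coefficient of $N_{\om}$, or some coordinate of $1\in E$, is not integral. Fix an integer $m\ge2$, a finite set of places $S\supset S(\om)$ and an admissible height $H$ (Definition \ref{htdef}). Write $N(B)$ for the number of weak Campana $\cO_{K,S}$-points $x$ of $\big(\mathbb{P}^{d-1},(1-\frac1m)Z(N_{\om})\big)$ with $H(x)\le B$.

\begin{theorem}[{Streeter \cite[Thm.~1.1]{Str}}]\label{mainthm}
Suppose that $E/K$ is Galois and that $d$ is prime or coprime to $m$. Then
\[
N(B)\sim c\,B^{1/m}(\log B)^{b-1},\qquad
b=\frac1d\left(\binom{d+m-1}{d-1}-\binom{m-1}{d-1}\right),
\]
as $B\to\infty$, where $c$ is the positive constant given by \eqref{consteq}.
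\end{theorem}

\begin{note}
The height in \cite{Str} is admissible (Remark \ref{htrem}). The exceptional set in \cite[Def.~4.1]{Str} contains our $S(\om)$: outside it the coordinates of $1$ and the multiplication table of $\om$ are integral, and the norm is the determinant of multiplication. So Theorem \ref{mainthm} covers every case of the original statement.
\end{note}

The hypotheses on $E/K$ and $m$ enter only through Lemma \ref{orbitlem}. In Section \ref{gensec}, which is not needed for Theorem \ref{mainthm}, we replace that lemma and obtain the following.

\begin{theorem}\label{genthm}
For arbitrary $E/K$ and $m$ as above, $N(B)\sim c\,B^{1/m}(\log B)^{b-1}$ with $c>0$, where $b$ is the number of $\Gal(\overline K/K)$-orbits of vectors in $\mathbb{Z}^{\Hom_K(E,\overline K)}$ with minimum $0$ and sum $m$.
\end{theorem}

\subsection*{Conventions}
Absolute values are normalised in the usual way for the product formula, and $|\cdot|_v$ is extended to $\overline{K}_v$. A finite place $v$ of $K$ also denotes its normalised valuation, and $q_v$ is the size of its residue field. Characters are continuous and unitary. Implied constants may depend on the data fixed above and on the set $R$ chosen in Section \ref{torussec}.

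\section{Background}

\subsection{Weak Campana points}
The basis $\om$ identifies $\mathbb{P}^{d-1}(K)$ with $E^*/K^*$. For a place $v$ of $K$, put $E_v=E\otimes_KK_v$ and $T_v=E_v^*/K_v^*$. For $v\notin S$ and $x=\sum x_i\omega_i\in E_v^*$, put
\[
n_v(x)=v(N_{E/K}x)-d\min_i v(x_i).
\]
This is a locally constant function on $T_v$. By the choice of $S(\om)$ we have $n_v\ge0$ and $n_v(1)\le0$, so $n_v(1)=0$. In particular $N_{\om}$ is non-zero modulo $v$, and $n_v$ is the intersection multiplicity with the closure of the zero locus $Z(N_{\om})$ in $\mathbb{P}^{d-1}_{\cO_{K,S}}$. The definition in \cite[\S2.1]{Str} therefore takes the following form.

\begin{definition}
A point $x\in E^*/K^*$ is a \emph{weak Campana $\cO_{K,S}$-point} if $n_v(x)\notin\{1,\dots,m-1\}$ for all $v\notin S$.
\end{definition}

\subsection{Heights}
For any place $v$ and $x\in T_v$, put
\[
h_v(x)=\max_\sigma\big|\sigma(x^d/N_{E/K}x)\big|_v,
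\]
where $\sigma$ runs over the $d$ homomorphisms of $K_v$-algebras $E_v\to\overline K_v$. These $d$ numbers have product $1$, so $h_v\ge1$ and
\begin{equation}\label{heq}
h_v(x)^{-d}\le\big|\sigma(x^d/N_{E/K}x)\big|_v\le h_v(x)\quad\text{for all }\sigma.
\end{equation}

\begin{definition}\label{htdef}
An \emph{admissible height} is a product $H=\prod_vH_v$ of continuous functions $H_v\colon T_v\to\mathbb{R}$ with $H_v\ge h_v^{1/d}$ for all $v$ and $H_v=h_v$ for almost all $v$.
\end{definition}

\begin{remark}\label{htrem}
The height of \cite[Def.~4.5]{Str} is built from the piecewise-linear function $(a_\sigma)\mapsto\sum a_\sigma-d\min a_\sigma$. At a finite place this is evaluated at $a_\sigma=e_v\,v(\sigma x)$, with $e_v$ the ramification index, which gives $H_v(x)=h_v(x)^{e_v}$. At an infinite place it is evaluated at $a_\sigma=e_v\log|\sigma x|_v$, with $e_v$ the local degree, which gives $H_v(x)=h_v(x^{-1})^{e_v}$. Applying \eqref{heq} to $x^{-1}$ shows that $h_v(x)\le h_v(x^{-1})^d$, so this height is admissible. So is a constant multiple of the height attached to any adelic metric on the anticanonical bundle.
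\end{remark}

\subsection{Mean values}
We use formal Dirichlet series $A(s)=\sum a_nn^{-s}$, with $n$ running over the $m$th roots $n\ge1$ of positive integers. For an integer $k\ge1$ and $\alpha\in\mathbb{C}$, say that $A$ has \emph{type} $(k,\alpha)$ if
\[
\sum_{n\le X}a_n=(\alpha+o(1))V_k(X),\qquad\text{where } V_k(X)=\frac{X(\log X)^{k-1}}{(k-1)!}.
\]

\begin{lemma}\label{meanlem}
Let $A$ have type $(k,\alpha)$, and let $A'(s)=\sum a'_nn^{-s}$ be a second series.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sum|a'_n|/n<\infty$, then $AA'$ has type $(k,\alpha A'(1))$.
\item If $A'$ has type $(1,\alpha')$ and $\sum_{n\le X}|a'_n|\ll X$, then $AA'$ has type $(k+1,\alpha\alpha')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sigma(X)=\sum_{n\le X}a_n$. We must estimate $\sum_{n\le X}a'_n\Sigma(X/n)$. The ratio $\Sigma(X/n)/V_k(X)$ is $O(1/n)$ uniformly for $X\ge3$, and tends to $\alpha/n$. So (i) follows by dominated convergence.

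For (ii), let $\varepsilon>0$. We have $|\Sigma(Y)-\alpha V_k(Y)|\le\varepsilon V_k(Y)+O_\varepsilon(1)$ for $Y\ge1$, and $\sum_{n\le X}|a'_n|/n\ll\log X$. Replacing $\Sigma$ by $\alpha V_k$ therefore costs $O(\varepsilon V_{k+1}(X))+O_\varepsilon(X)$. Finally, as $V_k(X/y)$ decreases in $y$, partial summation gives
\[
\sum_{n\le X}a'_nV_k(X/n)=(\alpha'+o(1))\int_1^XV_k(X/y)\,dy=(\alpha'+o(1))V_{k+1}(X).\qedhere
\]
\end{proof}

\section{The norm torus}\label{torussec}

In this section $E/K$ need not be Galois. Fix a finite set of places $R\supset S$ so large that
\begin{enumerate}[label=(\alph*)]
\item $\cO_{K,R}$ and its integral closure $\cO$ in $E$ are principal ideal domains;
\item $\om$ is an $\cO_{K,R}$-basis of $\cO$;
\item every $v\notin R$ is unramified in $E$ and has $H_v=h_v$.
\end{enumerate}
Write $K_R$, $E_R$, $T_R$ and $H_R$ for the products of $K_v$, $E_v$, $T_v$ and $H_v$ over $v\in R$. Let $\Gamma$ be the image of $\cO^*$ in $T_R=E_R^*/K_R^*$, and put
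\[
C=T_R/\Gamma.
\]
By an \emph{ideal} we mean a non-zero ideal $\fa$ of $\cO$, and $\Nm\fa$ is its index. The generators of $\fa$ map onto a coset of $\Gamma$, the \emph{class} $[\fa]\in C$. We regard functions on $C$ also as functions on $T_R$, on $E_R^*$ and on ideals.

\subsection{Points and ideals}
Call an ideal \emph{primitive} if no prime of $\cO_{K,R}$ divides it. Define
\begin{align*}
\cM&=\{\fa\text{ primitive}: v(N_{E/K}\fa)\notin\{1,\dots,m-1\}\text{ for all }v\notin R\},\\
\Omega&=\{t\in T_R: n_v(t_v)\notin\{1,\dots,m-1\}\text{ for all }v\in R\setminus S\}.
\end{align*}
The set $\Omega$ is open and closed, and it contains $1$.

\begin{lemma}\label{paramlem}
We have $\displaystyle N(B)=\sum_{\fa\in\cM}\#\{t\in[\fa]\cap\Omega: H_R(t)\,\Nm\fa\le B\}$.
\end{lemma}

\begin{proof}
By (a), each point has coprime coordinates in $\cO_{K,R}$, unique up to a unit. By (b), an element $x\in\cO$ has coprime coordinates exactly when $\fa=x\cO$ is primitive. Thus each point determines a primitive ideal $\fa$, and the injection $E^*/K^*\to T_R$ maps the points belonging to $\fa$ onto $[\fa]$.

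For $v\notin R$ we have $n_v(x)=v(N_{E/K}\fa)$. So $x$ is a weak Campana point if and only if $\fa\in\cM$ and $x\in\Omega$. Since $v$ is unramified and $\fa$ is primitive, $x$ is a unit at some prime above $v$. Hence $H_v(x)=|N_{E/K}x|_v^{-1}$, and so $H(x)=H_R(x)\,\Nm\fa$.
\end{proof}

\subsection{Units}
Let $w$ run over the places of $E$ above $R$, and let $r$ be their number. For $y\in E_R$ put $\|y\|=\prod_w|y|_w$, so that $\Nm(y\cO)=\|y\|$ for non-zero $y\in\cO$. Let $E_R^1$ be the group where $\|y\|=1$. Dirichlet's unit theorem \cite[\S18]{Cas} says that $y\mapsto(\log|y|_w)_w$ has finite kernel on $\cO^*$ and maps it onto a full lattice in the sum-zero hyperplane of $\mathbb{R}^r$. In particular, $\cO^*$ is discrete and cocompact in $E_R^1$.

For $X>0$, let $\tau_X\in K_R^*$ have components $X^{1/[E:\mathbb{Q}]}$ at the infinite places and $1$ at the others. Then $\|\tau_X\|=X$, so $E_R^*=E_R^1\times\{\tau_X:X>0\}$ and $E_R^1$ surjects onto $T_R$.

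\begin{lemma}\label{unitlem}
Let $\mathcal{D}\subset T_R$ be compact and let $Y\ge1$. The number of $\gamma\in\Gamma$ such that $H_R(t\gamma)\le Y$ for some $t\in\mathcal{D}$ is $O_{\mathcal{D}}((1+\log Y)^r)$. Moreover, $\Gamma$ is discrete and $C$ is compact.
\end{lemma}

\begin{proof}
The continuous homomorphism $\ell\colon T_R\to\mathbb{R}^r$, $t\mapsto(\log|t^d/N_{E/K}t|_w)_w$, satisfies $|\ell(t)|\ll\log H_R(t)$ by \eqref{heq}. So the $\gamma$ in question have $|\ell(\gamma)|\ll_{\mathcal{D}}1+\log Y$. The map $t\mapsto t^d/N_{E/K}t$ sends the finitely generated group $\Gamma$ into $\cO^*$, with kernel killed by $d$. Hence $\ell|_\Gamma$ has finite kernel and discrete image, and the bound follows. The case $\mathcal{D}=\{1\}$ shows that $\Gamma$ is discrete, and $C$ is a quotient of $E_R^1/\cO^*$.
\end{proof}

\subsection{Equidistribution of ideals}
The next lemma is a form of Hecke's theorem \cite{Hec}. As we need no error term, it has a short proof.

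\begin{lemma}\label{ideallem}
There is a constant $\rho>0$ such that, for every character $\chi$ of $C$, the series $L(\chi,s)=\sum_\fb\chi(\fb)\Nm\fb^{-s}$ has type $(1,\rho)$ if $\chi=1$, and type $(1,0)$ otherwise.
\end{lemma}

\begin{proof}
Let $U$ be a compact open additive subgroup of the non-archimedean part of $E_R$. The elements of $\cO$ with non-archimedean part in $U$ form a lattice in $E\otimes_{\mathbb{Q}}\mathbb{R}$. If $P$ is a fundamental parallelepiped for this lattice, then $P\times U$ is a fundamental domain for $\cO$ in $E_R$, by the Chinese remainder theorem. Let $dy$ be the additive Haar measure for which $\cO$ has covolume $1$. Then $\tau_X^{-1}\cO$ has covolume $1/X$, and its fundamental domain $\tau_X^{-1}P\times U$ lies in any given neighbourhood of $0$ if we take $U$ small and then $X$ large. So we have convergence of Riemann sums
\begin{equation}\label{riemeq}
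\frac1X\sum_{y\in\cO}\Phi(\tau_X^{-1}y)\longrightarrow\int_{E_R}\Phi(y)\,dy
\end{equation}
for every bounded, compactly supported $\Phi$ which is continuous almost everywhere.

Take a continuous, compactly supported function $\theta\ge0$ on $E_R^1$ which is positive somewhere on each $\cO^*$-orbit. Dividing by $\sum_{\eta\in\cO^*}\theta(\eta y)$, we may assume that this sum is always $1$. Extend $\theta$ to $E_R^*$ by $\theta(\tau_Xy)=\theta(y)$. Let $\Phi=\theta\chi$ where $0<\|y\|\le1$, and $\Phi=0$ elsewhere. This function is bounded, has compact support in $E_R$, and is continuous off the null set where $\|y\|\in\{0,1\}$.

As $\chi(\tau_X)=1$, the left side of \eqref{riemeq} is $X^{-1}\sum_{\Nm\fb\le X}\chi(\fb)$. The right side is the integral of $\chi$ over $\{0<\|y\|\le1\}/\cO^*$. For $\chi=1$ this is a positive number $\rho$. Otherwise $\chi(z)\ne1$ for some $z\in E_R^1$, and the measure-preserving substitution $y\mapsto zy$ shows that the integral vanishes.
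\end{proof}

By partial summation, $\rho$ is the residue at $s=1$ of the Dedekind zeta function of $E$ with its Euler factors above $R$ removed.

\section{Weak Campana points}\label{mainsec}

We now prove Theorem \ref{mainthm}, under its hypotheses. Put $G=\Gal(E/K)$ and $|\fa|=(\Nm\fa)^{1/m}$.

\subsection{Strategy}
By Lemma \ref{paramlem}, we need the joint distribution of $[\fa]$ and $|\fa|$ for $\fa\in\cM$. We show that, up to an absolutely convergent factor, summing over $\cM$ is the same as summing over products $\lambda_1(\fb_1)\cdots\lambda_b(\fb_b)$. Here the $\fb_j$ are arbitrary ideals, and $\lambda_j(\fb)$ is a fixed monomial of degree $m$ in the conjugates of $\fb$. Lemmas \ref{meanlem} and \ref{ideallem} then give the distribution.

\subsection{Regularisation}
Let $\Lambda$ be the set of $\lambda=\sum_gk_gg\in\mathbb{Z}[G]$ with $\min k_g=0$ and $\sum k_g=m$. Such an element acts on ideals and on $C$ by $\lambda(x)=\prod_gg(x)^{k_g}$, and
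\begin{equation}\label{lameq}
[\lambda(\fb)]=\lambda([\fb]),\qquad|\lambda(\fb)|=\Nm\fb.
\end{equation}
For $v\notin R$, let $\cM_v$ be the set of $\fa\in\cM$ whose prime factors all lie above $v$.

\begin{lemma}\label{orbitlem}
There are $\lambda_1,\dots,\lambda_b\in\Lambda$, with $\lambda_1(x)=x^m$, such that for every $v\notin R$ the map $(j,\fP)\mapsto\lambda_j(\fP)$ is a bijection
\[
\{(j,\fP):1\le j\le b,\ \fP\mid v\text{ prime},\ \Nm\fP=q_v\}\longrightarrow\{\fa\in\cM_v:|\fa|=q_v\}.
\]
\end{lemma}

\begin{proof}
The equation $\sum k_g=m$ has $\binom{d+m-1}{d-1}$ non-negative solutions, of which $\binom{m-1}{d-1}$ are positive. So $\#\Lambda=db$. The group $G$ acts freely on $\Lambda$ by right multiplication. Indeed, the coefficients of $\lambda$ are constant on the cosets of its stabiliser, whose order therefore divides both $m$ and $d$. If that order exceeded $1$, then $d$ would be prime and all the $k_g$ would be equal, which is impossible in $\Lambda$. Let $\lambda_1=m\cdot1_G,\lambda_2,\dots,\lambda_b$ represent the orbits.

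Fix a prime $\fP_0\mid v$. An ideal $\fa$ in the target gives an element $\sum_g\ord_{g\fP_0}(\fa)\,g$ of $\Lambda$ which is fixed by the decomposition group of $\fP_0$. So both sets are empty unless $v$ splits completely. If it does, then $\lambda\mapsto\lambda(\fP_0)$ is a bijection from $\Lambda$ to the target. Each $\lambda$ is uniquely of the form $\lambda_jg$, and $g\fP_0$ runs once through the primes above $v$.
\end{proof}

Put $C_0=\lambda_1(C)\cdots\lambda_b(C)$. This subgroup of $C$ is open, because it contains the $m$th powers and these are open in each $E_w^*$. So the group $\cU$ of characters of $C/C_0$ is finite. For $v\notin R$ and a character $\chi$ of $C$, put
\[
D_v(\chi,s)=\sum_{\fa\in\cM_v}\frac{\chi(\fa)}{|\fa|^s},\qquad
\delta_v=\prod_{\fP\mid v}\Big(1-\frac1{\Nm\fP}\Big)^b.
\]

\begin{proposition}\label{charprop}
For every character $\chi$ of $C$, we have
\[
\sum_{\fa\in\cM,\ |\fa|\le X}\chi(\fa)=(\alpha(\chi)+o(1))V_b(X),
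\]
where $\alpha(\chi)$ is the convergent product $\rho^b\prod_{v\notin R}\delta_vD_v(\chi,1)$ if $\chi\in\cU$, and is $0$ otherwise.
\end{proposition}

\begin{proof}
Unique factorisation of ideals gives the formal identity
\[
\sum_{\fa\in\cM}\frac{\chi(\fa)}{|\fa|^s}=\prod_{j=1}^bL(\chi\circ\lambda_j,s)\prod_{v\notin R}Q_v(s),
\]
where
\[
Q_v(s)=D_v(\chi,s)\prod_{j=1}^b\prod_{\fP\mid v}\Big(1-\frac{\chi(\lambda_j(\fP))}{\Nm\fP^s}\Big).
\]
Expand $Q_v$ in powers of $z=q_v^{-s/m}$. The constant term is $1$. There are no terms in $z,\dots,z^{m-1}$ by the definition of $\cM$, and the terms in $z^m$ cancel by Lemma \ref{orbitlem}. All coefficients are bounded in absolute value by those of $(1-z)^{-d-\#\Lambda}$. At $s=1$ we have $z\le2^{-1/m}<1$, so the absolute values of the non-constant terms sum to $O(q_v^{-1-1/m})$. Hence the Dirichlet series $\prod_vQ_v(s)$ converges absolutely at $s=1$.

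By Lemma \ref{ideallem}, each $L(\chi\circ\lambda_j,s)$ has type $(1,\rho)$ or $(1,0)$, and the absolute values of its coefficients up to $X$ sum to $O(X)$. All have type $(1,\rho)$ exactly when $\chi\in\cU$, and then $Q_v(1)=\delta_vD_v(\chi,1)$. Now apply Lemma \ref{meanlem}(ii) $b-1$ times, and then Lemma \ref{meanlem}(i).
\end{proof}

\subsection{The leading constant}
Let $d\xi$ be the Haar probability measure on $C$, and let $dt$ be the Haar measure on $T_R$ for which $\Gamma$ has covolume $1$. The function $p=\sum_{\chi\in\cU}\alpha(\chi)\overline\chi$ is locally constant, and $\int_C\chi p\,d\xi=\alpha(\chi)$ for every character $\chi$. The constant in Theorem \ref{mainthm} is $\big(m^{b-1}(b-1)!\big)^{-1}\int_\Omega pH_R^{-1/m}dt$, that is,
\begin{equation}\label{consteq}
c=\frac{\rho^b}{m^{b-1}(b-1)!}\sum_{\chi\in\cU}\ \int_\Omega\frac{\overline\chi(t)\,dt}{H_R(t)^{1/m}}\ \prod_{v\notin R}\delta_vD_v(\chi,1).
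\end{equation}

\begin{lemma}\label{poslem}
We have $p(1)>0$.
\end{lemma}

\begin{proof}
Let $a_v$ be the number of $\fa\in\cM_v$ with $|\fa|=q_v$. By Lemma \ref{orbitlem}, these ideals have their classes in $C_0$, and we have $a_v=O(1)$ and $\delta_v=1-a_v/q_v+O(q_v^{-2})$. For a finite set $\mathcal{P}$ of places outside $R$, orthogonality of characters gives
\[
\sum_{\chi\in\cU}\prod_{v\in\mathcal{P}}D_v(\chi,1)
=\#\cU\sum_{\substack{\fa\in\prod_{v\in\mathcal{P}}\cM_v\\ [\fa]\in C_0}}\frac1{|\fa|}
\ \ge\ \prod_{v\in\mathcal{P}}\Big(1+\frac{a_v}{q_v}\Big).
\]
Multiplying by $\rho^b\prod_{v\in\mathcal{P}}\delta_v$ and letting $\mathcal{P}$ grow, we get $p(1)\ge\rho^b\prod_{v\notin R}\delta_v(1+a_v/q_v)$. Each factor is positive and is $1+O(q_v^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $X=B^{1/m}\ge3$. Let $\mu_X$ be the measure on $C\times[0,1]$ which places a mass $1/V_b(X)$ at $([\fa],|\fa|/X)$ for each $\fa\in\cM$ with $|\fa|\le X$. Since $H_R\ge1$, Lemma \ref{paramlem} says that
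\[
\frac{N(B)}{V_b(X)}=\int W\,d\mu_X,\qquad\text{where }W(\xi,u)=\#\{t\in\xi\cap\Omega:u^mH_R(t)\le1\}
\]
for $u>0$, and $W(\xi,0)=0$.

We first show that $\mu_X$ converges weakly to $\mu=p(\xi)\,d\xi\,du$. Let $0<u_0\le1$. By Proposition \ref{charprop}, applied at $u_0X$, the $\mu_X$-integral of $\chi(\xi)\mathbf{1}_{[0,u_0]}(u)$ tends to $\alpha(\chi)u_0$, which is its $\mu$-integral. In particular, the total masses are bounded. The characters span a dense subspace of the continuous functions on $C$, so every continuous function on $C\times[0,1]$ is a uniform limit of linear combinations of these test functions. This proves the weak convergence, and it follows that $p\ge0$.

Next we pass to the function $W$. By Lemma \ref{unitlem}, with $\mathcal{D}$ surjecting onto $C$, we have $W(\xi,u)\ll(1+|\log u|)^r$. By the same lemma, near any point with $u>0$ the function $W(t\Gamma,u)$ is a sum, over finitely many $\gamma\in\Gamma$, of the indicator functions of the closed conditions $t\gamma\in\Omega$, $u^mH_R(t\gamma)\le1$. As $\Omega$ is open and closed, $W$ is continuous at $(\xi,u)$ unless $u=0$ or $u^mH_R(t)=1$ for some $t\in\xi$. This excludes only countably many $u$ for each $\xi$, so $W$ is continuous $\mu$-almost everywhere. Weak convergence extends to bounded Borel functions which are continuous almost everywhere for the limit measure \cite[\S2]{Bil}. Hence
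\[
\int_{u>2^{-k}}W\,d\mu_X\longrightarrow\int_{u>2^{-k}}W\,d\mu\qquad\text{for each }k\ge1.
\]
Proposition \ref{charprop} with $\chi=1$ gives $\mu_X(C\times[0,u])\ll u$ uniformly in $X$ and $u$, and the same bound holds for $\mu$. So the region $u\le2^{-k}$ contributes $O(\sum_{j\ge k}j^r2^{-j})$ to the integral of $W$ against either measure. Letting $k\to\infty$ and integrating over $u$, we obtain the finite limit
\[
\lim_{B\to\infty}\frac{N(B)}{V_b(X)}=\int W\,d\mu
=\int_Cp(\xi)\sum_{t\in\xi\cap\Omega}H_R(t)^{-1/m}\,d\xi
=\int_\Omega\frac{p(t)\,dt}{H_R(t)^{1/m}}.
\]
The last integral is positive: its integrand is continuous and non-negative, $\Omega$ is a neighbourhood of $1$, and $p(1)>0$. Since $V_b(X)=B^{1/m}(\log B)^{b-1}/\big(m^{b-1}(b-1)!\big)$, the theorem follows.
\end{proof}

\section{Arbitrary extensions}\label{gensec}

Without the hypotheses of Theorem \ref{mainthm}, the monomials $\lambda_j$ may have different fields of definition. It is enough to let each $\fb_j$ run over the ideals of the appropriate field.

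\begin{proof}[Proof of Theorem \ref{genthm}]
Let $I=\Hom_K(E,\overline K)$, and now let $\Lambda\subset\mathbb{Z}^I$ be the set of vectors with minimum $0$ and sum $m$. Choose representatives $\lambda_1=(m,0,\dots,0),\lambda_2,\dots,\lambda_b$ of its Galois orbits. Let $F_j$ be the fixed field of the stabiliser of $\lambda_j$. Then $\iota\mapsto\iota\lambda_j$ is a Galois-equivariant bijection from $\Hom_K(F_j,\overline K)$ to the orbit of $\lambda_j$. Take $R$ large enough that Section \ref{torussec} also applies to each $F_j/K$ (with any basis and admissible height), giving a group $C_j$ and a constant $\rho_j$.

The matrix with entries $(\iota\lambda_j)_\sigma$ is Galois-invariant. So, as in the classical construction of the reflex norm, the formula
\[
\sigma(\lambda_j(y))=\prod_\iota\iota(y)^{(\iota\lambda_j)_\sigma}\qquad(\sigma\in I)
\]
defines a homomorphism of $K$-tori, given on $K$-points by $\lambda_j\colon F_j^*\to E^*$. It preserves integrality, because the exponents are non-negative. It sends scalars to scalars, because the Galois-invariant vector $\sum_\iota\iota\lambda_j$ is constant. It satisfies $N_{E/K}(\lambda_j(y))=N_{F_j/K}(y)^m$, because each $\iota\lambda_j$ has sum $m$. Hence $\lambda_j$ induces a multiplicative map on ideals and a continuous homomorphism $C_j\to C$, and \eqref{lameq} holds. Also $F_1\cong E$, and $\lambda_1$ is the $m$th power map.

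We claim that the bijection of Lemma \ref{orbitlem} holds when the prime $\fP$ in the pair $(j,\fP)$ is taken in $F_j$. Extend $v\notin R$ to $\overline K$, with decomposition group $G_v$. As $v$ is unramified, $x\cO\mapsto(v(\sigma x))_\sigma$ identifies the ideals supported above $v$ with the $G_v$-fixed vectors in $\mathbb{Z}_{\ge0}^I$. The ideals $\fa\in\cM_v$ with $|\fa|=q_v$ correspond to the $G_v$-fixed elements of $\Lambda$. In the same way, the primes $\fP\mid v$ of $F_j$ with $\Nm\fP=q_v$ correspond to the $G_v$-fixed embeddings $\iota$, and $\lambda_j(\fP)$ then has vector $\iota\lambda_j$. Since $(j,\iota)\mapsto\iota\lambda_j$ is an equivariant bijection onto $\Lambda$, the claim follows.

After Lemma \ref{orbitlem}, Section \ref{mainsec} uses no other property of the $\lambda_j$. It therefore applies with $L(\chi\circ\lambda_j,s)$ and its Euler factors taken over $F_j$, with $\rho^b$ replaced by $\prod_j\rho_j$, and with
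\[
C_0=\prod_{j=1}^b\lambda_j(C_j),\qquad
\delta_v=\prod_{j=1}^b\ \prod_{\fP\mid v\text{ in }F_j}\Big(1-\frac1{\Nm\fP}\Big).\qedhere
\]
\end{proof}

\begin{remark}
In general $b$ is not determined by $d$ and $m$. For $d=4$ and $m=2$ it equals $2$, $3$ or $4$ when the Galois closure of $E/K$ has group $S_4$, $\mathbb{Z}/4\mathbb{Z}$ or $(\mathbb{Z}/2\mathbb{Z})^2$ respectively.
\end{remark}

\end{document}
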